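\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Approximate composition of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct real bilinear maps $\R^m \times \R^n \to \R^N$, with $m$ a power of $n$, that multiply norms up to a relative error $n/N+\eta$, for any fixed $\eta>0$. Random maps have an error of order $\sqrt{n/N}$. We also construct spaces of $n \times n$ matrices, of polynomial dimension, on which the operator norm is at most $\sqrt2+\eta$ times the normalized Hilbert--Schmidt norm, compared with $2$ for random spaces. Thus the natural Alon--Boppana bound fails for tensors of these formats.
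\end{abstract}

\maketitle

\section{Introduction}

If $f \colon \R^m \times \R^n \to \R^n$ is bilinear and $|f(x,y)| = |x|\,|y|$, then the Hurwitz--Radon theorem \cite{Hur23,Rad22} forces $m \le 2\log_2 n+2$. Equivalently, a linear space of multiples of orthogonal matrices has at most logarithmic dimension. The extremal spaces come from Clifford modules, and by \cite{ALP65} the same bound holds for spaces whose nonzero elements are merely invertible.

One way to relax the problem is to enlarge the target to $\R^N$ and keep the identity exact. This is the sums-of-squares problem; see \cite{Sha00} for the classical theory and \cite{Hru24,ZZ26,Gas26} for recent progress. Another is to ask only that
\begin{equation} \label{approx}
 \bigl|\, |f(x,y)|^2 - |x|^2|y|^2 \,\bigr| \le \varepsilon\, |x|^2 |y|^2
 \quad \text{for all } x \in \R^m,\ y \in \R^n.
\end{equation}
Here the standard examples are random. When $m=o(n)$ and $n/N \to p<1$, a suitably scaled Gaussian map has $\varepsilon \to 2\sqrt p/(1+p)$. This is the familiar law $N \asymp n/\varepsilon^2$ of Dvoretzky's theorem.

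For square matrices only the upper estimate is meaningful. It measures the \emph{best rank-one approximation ratio}, which is the least possible quotient of the injective norm of a tensor by its Frobenius norm. For the format $m \times n \times n$ with $m \le n$, this ratio is at least $(mn)^{-1/2}$, and equality holds exactly in the Hurwitz--Radon range \cite{LNSU18}. Random tensors have the same order of magnitude \cite{CKP99,KT24}, with constant $2+o(1)$ when $m=o(n)$. These works leave the optimal constant open. The corresponding complex problem asks for highly entangled subspaces, and again the standard examples of large dimension are random \cite{HLW06,AS17}. The fermionic spaces of \cite{HI95} do better, but have logarithmic dimension.

It is therefore natural to ask whether the random values become optimal once $m$ is a power of $n$. This would be an analogue of the Alon--Boppana theorem for graphs \cite{Nil91}. We show that the answer is no. For fixed $0<p<1$ and $\eta>0$, with $n$ large and $m$ at most a suitable power of $n$, we obtain \eqref{approx} with
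\[
 N = \lceil n/p \rceil, \qquad \varepsilon = p+\eta
\]
(Theorem~\ref{compose}). Thus $N \asymp n/\varepsilon$ suffices. In the square case we replace the constant $2$ by $\sqrt2+\eta$ (Theorem~\ref{square}). A constant smaller than $2$ can already be achieved when $m$ is a small multiple of $\sqrt n$ (Theorem~\ref{root}).

Over $\C$ the square root law cannot be broken (Corollary~\ref{nocomplex}). Random subspaces nevertheless fail to be optimal there too. For each finite $\alpha \ge 2$, we determine the best possible minimal R\'enyi entanglement of order $\alpha$ among subspaces of $\C^n \otimes \C^n$ of unbounded dimension $n^{o(1)}$. It is $\log(n/2)+o(1)$ (Theorem~\ref{renyi}).

The construction alternates two operations. The first adds anticommuting tensor copies of a matrix. This moves almost all of the spectrum close to $\pm1$ without raising the norm. The second restricts to a random subspace, which pulls the few remaining eigenvalues towards the others. One round replaces a norm bound $\theta$ by $2\sqrt{1-\theta^{-2}}$, and $\sqrt2$ is the fixed point of this map. The first operation is the Jordan--Wigner device; its commuting version is used for counterexamples in \cite[\S8]{BBH23}. The second is the finite-dimensional form of free compression \cite{NS96,BCN12}, and we analyze it by Gordon's inequality \cite{Gor88}. To our knowledge their combination is new.

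We do not prove matching lower bounds in the real case. So the optimal constants remain undetermined, although we expect them to be the ones obtained here (Conjecture~\ref{sharp}).

\section{Families of matrices}

Matrices are real until Section~\ref{sec:complex}. We write $\Sym_n$ for the space of symmetric $n \times n$ matrices and $\|X\|$ for the operator norm. We set
\[
 \tau(X) = \tfrac1n \tr X, \qquad \|X\|_2 = \tau(X^*X)^{1/2},
\]
so that $\|X\|_2 \le \|X\|$. Scalars are identified with multiples of the identity matrix.

\begin{defin}
A \emph{$\theta$-family of size $(m,n)$} is a linear map $X \colon \R^m \to \Sym_n$ such that
\[
 \|X(x)\|_2 = |x| \quad\text{and}\quad \|X(x)\| \le \theta |x|
 \qquad \text{for all } x \in \R^m.
\]
Let $\kappa(m,n)$ be the least $\theta$ for which $\|X\| \le \theta\|X\|_2$ holds on some $m$-dimensional subspace of $\Mat_n(\R)$.
\end{defin}

A subspace of $\Sym_n$ on which $\|X\| \le \theta \|X\|_2$ gives a $\theta$-family once we choose an orthonormal basis. Repeating $X$ along the diagonal increases the size of a family and does not change the eigenvalue distribution of any $X(x)$.

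\begin{lem} \label{pad}
If there is a $\theta$-family of size $(m,n_0)$ and $n>n_0$, then
\[
 \kappa(m,n) \le \theta\,(1-n_0/n)^{-1/2}.
\]
\end{lem}

\begin{proof}
Take $\lfloor n/n_0 \rfloor$ diagonal copies and fill the remaining entries with zeros. The operator norm is unchanged. The quantity $\|\cdot\|_2^2$ is multiplied by $n_0\lfloor n/n_0\rfloor/n \ge 1-n_0/n$.
\end{proof}

We will use the following standard facts; see \cite{AS17,DS01,Mec19}.
\begin{itemize}
\item For $0<\delta<1$, the unit sphere of $\R^m$ has a $\delta$-net with at most $(3/\delta)^m$ points. Hence, if each point of the net is assigned an event of probability at least $1-C_0e^{-cn}$, then all these events can occur simultaneously once $n \ge Cm$, where $C=C(C_0,c,\delta)$.
\item A $\lambda$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/2\lambda^2}$, and likewise for the lower tail.
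\item A function on $SO(n)$ that is $\lambda$-Lipschitz for the Frobenius metric deviates from its mean by $t$ with probability at most $2e^{-c_0nt^2/\lambda^2}$. Here $c_0>0$ is absolute and $n \ge 3$.
\end{itemize}

Our starting point is a random family. Let $\mu$ be the semicircle law, with density $\sqrt{4-s^2}/2\pi$ on $[-2,2]$.

\begin{lem} \label{gauss}
Let $\varepsilon>0$ and let $\varphi \colon \R \to \R$ be Lipschitz. There is a constant $C$ such that, whenever $n \ge Cm$, some $(2+\varepsilon)$-family $X$ of size $(m,n)$ satisfies
\[
 \Bigl| \tau\bigl(\varphi(X(x))\bigr) - \int \varphi \, d\mu \Bigr| \le \varepsilon
 \quad \text{for all unit vectors } x.
\]
\end{lem}

\begin{proof}
Let $A_1,\dots,A_m$ be independent $n \times n$ matrices of independent standard Gaussians, and put
\[
 W(x) = (2n)^{-1/2}\sum_i x_i (A_i+A_i^*).
\]
For a unit vector $x$, this is a GOE matrix. Its largest eigenvalue has mean at most $2$ \cite[Th.~II.11]{DS01}, and its mean eigenvalue distribution tends to $\mu$ by Wigner's theorem. The quantities $\|W(x)\|$, $\|W(x)\|_2$ and $\tau(\varphi(W(x)))$ are $O(n^{-1/2})$-Lipschitz functions of the Gaussian entries. Thus, for fixed $\delta>0$ and large $n$, we have
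\[
 \|W(x)\| \le 2+\delta, \qquad
 \bigl|\,\|W(x)\|_2-1\bigr| \le \delta, \qquad
 \Bigl|\tau\bigl(\varphi(W(x))\bigr)-\int\varphi\,d\mu\Bigr| \le \delta
\]
with probability at least $1-C_0e^{-cn}$.

For $n \ge Cm$, choose $W$ so that these bounds hold on a $\delta$-net. By linearity, $\|W(x)\| \le (2+\delta)/(1-\delta)$ on the whole sphere. By Weyl's inequality, the other two bounds then hold on the sphere with $\delta$ replaced by $O(\delta)$. In particular there is a linear map $S$ with $\|S-1\| = O(\delta)$ and $\|W(Sx)\|_2=|x|$ for all $x$. For small $\delta$ we may take $X = W \circ S$.
\end{proof}

\section{Flattening}

Fix $L \ge 1$. Let
\[
 a = \begin{pmatrix} 0&1\\1&0 \end{pmatrix}, \qquad
 b = \begin{pmatrix} 1&0\\0&-1 \end{pmatrix}, \qquad
 \gamma_i = b^{\otimes(i-1)} \otimes a \otimes 1^{\otimes(L-i)} \quad (1 \le i \le L).
\]
The $\gamma_i$ are symmetric involutions. They anticommute with each other and with $b^{\otimes L}$.

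\begin{defin}
Let $X$ be a $\theta$-family of size $(m,n)$, and let $X_i(x)$ denote $X(x)$ acting on the $i$-th factor of $(\R^n)^{\otimes L}$. The \emph{$L$-th flattening} of $X$ is
\[
 Y(x) = \frac{1}{\sqrt L} \sum_{i=1}^L X_i(x) \otimes \gamma_i .
\]
\end{defin}

\begin{prop} \label{flat}
The map $Y$ is a $\theta$-family of size $(m,(2n)^L)$. Each $Y(x)$ is conjugate to $-Y(x)$, and
\begin{equation} \label{average}
 Y(x)^2 = \frac1L \sum_{i=1}^L X_i(x)^2 \otimes 1 .
\end{equation}
For unit vectors $x$, we have
\begin{equation} \label{variance}
 \tau\bigl((Y(x)^2-1)^2\bigr) \le \theta^2/L .
\end{equation}
\end{prop}

\begin{proof}
The $X_i(x)$ commute and the $\gamma_i$ anticommute, so the cross terms in $Y(x)^2$ cancel. This gives \eqref{average}, and hence $\|Y(x)\|_2=|x|$ and $\|Y(x)\| \le \theta|x|$. Conjugation by $1 \otimes b^{\otimes L}$ changes the sign of $Y(x)$. For unit $x$, the matrices $X_i(x)^2-1$ have trace zero and act on different factors, so they are pairwise orthogonal. The left side of \eqref{variance} is therefore
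\[
 \tfrac1L\bigl(\tau(X(x)^4)-1\bigr) \le \theta^2/L. \qedhere
\]
\end{proof}

We will use \eqref{variance} through the following estimate.

\begin{lem} \label{resolvent}
Suppose $H \in \Sym_n$ satisfies $\tau(H)=0$, $\tau(H^2) \le v$ and $H \le h$, where $h \ge 0$. Then, for $\omega>h$,
\[
 \tau\bigl((\omega-H)^{-1}\bigr) \le \frac1\omega + \frac{v}{\omega^2(\omega-h)} .
\]
\end{lem}

\begin{proof}
Apply the identity
\[
 \frac{1}{\omega-s} = \frac1\omega + \frac{s}{\omega^2} + \frac{s^2}{\omega^2(\omega-s)}
\]
to the eigenvalues of $H$ and average.
\end{proof}

\section{Random restrictions}

Throughout this section, $0<p<1$ is fixed, $k=\lceil pn \rceil$, and $P$ is a uniformly random $k$-dimensional subspace of $\R^n$. For $H \in \Sym_n$, we let $H_P$ be the symmetric operator on $P$ whose quadratic form is the restriction of that of $H$. The norm $\|H_P\|_2$ is taken with respect to the normalized trace of $P$.

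We need Gordon's inequality \cite{Gor88} in the following form. Let $S$ be a nonempty closed subset of the unit sphere of $\R^n$. If $A \in \Mat_{r \times n}(\R)$, $\zeta \in \R^r$ and $\xi \in \R^n$ have independent standard Gaussian entries, then
\begin{equation} \label{gordon}
 \E \min_{v \in S} |Av| \ \ge\ \E|\zeta| - \E\max_{v \in S} \langle \xi,v \rangle .
\end{equation}

\begin{prop} \label{edge}
Fix $\omega \in \R$ and $f,\delta>0$. There is a $c>0$ such that the following holds for all large $n$. If $H \in \Sym_n$ satisfies $H<\omega$ and $\tau((\omega-H)^{-1}) \le 1/f$, then
\[
 H_P \le \omega-(1-p)f+\delta
\]
with probability at least $1-e^{-cn}$.
\end{prop}

\begin{proof}
Put $z=\omega-(1-p)f+\delta$, and let $S$ be the set of unit vectors $v$ with $\langle v,Hv\rangle \ge z$. It suffices to show that $P \cap S$ is empty with the stated probability. We may assume that $S$ is nonempty, so that $z<\omega$. For $v \in S$, the Cauchy--Schwarz inequality gives
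\[
 \langle \xi,v \rangle^2
 \le \langle \xi,(\omega-H)^{-1}\xi \rangle\, \langle v,(\omega-H)v \rangle
 \le (\omega-z)\,\langle \xi,(\omega-H)^{-1}\xi \rangle .
\]
Taking expectations, we obtain
\[
 \E\max_{v \in S}\langle \xi,v\rangle \le \sqrt{n(\omega-z)/f} = \sqrt{n(1-p-\delta/f)} .
\]
Now realize $P$ as the kernel of $A$, with $r=n-k$. We have $\E|\zeta| \ge \sqrt{r-1} \ge \sqrt{(1-p)n-2}$. So for large $n$ the right side of \eqref{gordon} is at least $c'\sqrt n$, where $c'>0$ depends only on $p$, $f$ and $\delta$. The function $A \mapsto \min_{v \in S}|Av|$ is $1$-Lipschitz. Hence it vanishes with probability at most $e^{-c'^2n/2}$.
\end{proof}

\begin{lem} \label{mass}
Fix $\theta,\delta>0$. There is a $c>0$ such that the following holds for all large $n$. If $H \in \Sym_n$ satisfies $\|H\| \le \theta$ and $\|H\|_2=1$, then $\|H_P\|_2 \ge \sqrt p-\delta$ with probability at least $1-e^{-cn}$.
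\end{lem}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $P$. By orthogonal invariance,
\[
 \E\, \pi_{ij}\pi_{st} = \alpha\,\delta_{ij}\delta_{st} + \beta\,(\delta_{is}\delta_{jt}+\delta_{it}\delta_{js})
\]
for some scalars $\alpha,\beta$. The equations $(\tr\pi)^2=k^2$ and $\tr\pi^2=k$ give
\[
 \beta = \frac{k(n-k)}{n(n-1)(n+2)} \ge 0, \qquad
 \alpha+\beta = \frac{k(nk+n-2)}{n(n-1)(n+2)} \ge \frac{k^2}{n(n+2)} .
\]
Therefore
\[
 \E\|H_P\|_2^2 = \tfrac1k\bigl((\alpha+\beta)\tr H^2+\beta(\tr H)^2\bigr) \ge \frac{k}{n+2} .
\]
Write $P=U\R^k$ with $U$ Haar distributed in $SO(n)$. Then $\|H_P\|_2$ is a $2\theta k^{-1/2}$-Lipschitz function of $U$. Concentration on $SO(n)$ shows first that its variance tends to zero, so that its mean is at least $\sqrt p-o(1)$. It then gives the required tail bound.
\end{proof}

Combining these two results, we can compress an entire family.

\begin{cor} \label{compress}
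Fix $0<\theta<\omega$, $\omega/2<f<\omega$ and $\varepsilon>0$. There is a constant $C$ with the following property. Suppose that $Y$ is a $\theta$-family of size $(m,n)$, that $n \ge Cm$, and that
\[
 \tau\bigl((\omega-Y(x))^{-1}\bigr) \le 1/f \quad\text{for all unit vectors } x.
\]
Then there is a $\bigl(2\sqrt{f(\omega-f)}+\varepsilon\bigr)$-family of size $(m,k)$ for some $k \le n$.
\end{cor}

\begin{proof}
Take $p=(\omega-f)/f$, which lies in $(0,1)$. Then $\omega-(1-p)f=2(\omega-f)$. For $n \ge Cm$, we can choose $P$ so that the conclusions of Proposition~\ref{edge} and Lemma~\ref{mass} hold for $H=Y(x)$ at every point $x$ of a $\delta$-net.

We have $\|Y(x)-Y(x')\| \le \theta|x-x'|$ and $Y(-x)=-Y(x)$. It follows that, for every unit vector $x$,
\[
 \|Y(x)_P\| \le 2(\omega-f)+(1+\theta)\delta, \qquad
 \|Y(x)_P\|_2 \ge \sqrt p-(1+\theta)\delta .
\]
For small $\delta$, the map $x \mapsto Y(x)_P$ is therefore injective. The quotient of the two bounds tends to $2(\omega-f)/\sqrt p = 2\sqrt{f(\omega-f)}$ as $\delta \to 0$.
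\end{proof}

\section{The construction}

\begin{defin}
A number $\theta$ is \emph{attainable} if there are constants $C$ and $d$ such that, for every $m \ge 1$, there is a $\theta$-family of size $(m,n)$ with $n \le Cm^d$.
\end{defin}

\begin{prop} \label{attain}
Every $\theta>\sqrt2$ is attainable.
\end{prop}

\begin{proof}
We first prove the following claim: if $\theta>\sqrt2$ is attainable, then so is every $\theta'>2\sqrt{1-\theta^{-2}}$.

For $\omega=\theta$ and $f=\theta-1/\theta$, we have $f>\omega/2$ and $2\sqrt{f(\omega-f)} = 2\sqrt{1-\theta^{-2}}$. By continuity, we can therefore fix $\omega>\theta$ and $f$ with
\[
 \omega/2<f<\omega-1/\omega, \qquad 2\sqrt{f(\omega-f)}<\theta' .
\]
Let $Y$ be the $L$-th flattening of a $\theta$-family of size $(m,n)$, and let $x$ be a unit vector. The spectrum of $Y(x)$ is symmetric about zero. Applying Lemma~\ref{resolvent} to $Y(x)^2-1$ and using \eqref{variance}, we get
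\[
 \tau\bigl((\omega-Y(x))^{-1}\bigr)
 = \omega\,\tau\bigl((\omega^2-Y(x)^2)^{-1}\bigr)
 \le \frac{\omega}{\omega^2-1} + \frac{\omega\,\theta^2}{L(\omega^2-1)^2(\omega^2-\theta^2)} .
\]
Since $\omega/(\omega^2-1)<1/f$, the right side is at most $1/f$ for some $L$ depending only on $\theta$, $\omega$ and $f$. After repeating $Y$ along the diagonal $O(m)$ times, we may apply Corollary~\ref{compress}. This produces a $\theta'$-family whose matrices have size $O(m(2n)^L)$, and the claim follows.

Now put $\theta_j=\sqrt{2+2/(j+1)}$ for $j \ge 0$. Then
\[
 \theta_0=2, \qquad 2\sqrt{1-\theta_j^{-2}}=\theta_{j+1} .
\]
Every number greater than $\theta_0$ is attainable by Lemma~\ref{gauss}. By the claim and induction, every number greater than $\theta_j$ is attainable. Finally, $\theta_j \to \sqrt2$.
\end{proof}

\begin{theo} \label{square}
For every $\eta>0$, there is a $c>0$ such that $\kappa(m,n) \le \sqrt2+\eta$ for all large $n$ and all $m \le n^c$.
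\end{theo}

\begin{proof}
Let $C$ and $d \ge 1$ be the constants for the attainable number $\sqrt2+\eta/2$, and take $c=1/2d$. For $m \le n^c$, we have a family of size $(m,n_0)$ with $n_0 \le C\sqrt n$. Now apply Lemma~\ref{pad}.
\end{proof}

\begin{cor}
If $m=n^{o(1)}$, then the best rank-one approximation ratio of real $m \times n \times n$ tensors is at most $(\sqrt2+o(1))/\sqrt{mn}$.
\end{cor}

\begin{proof}
Let $A_1,\dots,A_m$ be a basis of an optimal subspace, orthonormal for $\|\cdot\|_2$. The tensor with slices $A_i$ has Frobenius norm $\sqrt{mn}$ and injective norm $\kappa(m,n)$.
\end{proof}

If we restrict only the source of our matrices, we gain control of the smallest singular value as well.

\begin{theo} \label{compose}
For every $0<p<1$ and $\eta>0$, there is a $c>0$ such that the following holds for all large $n$. If $m \le n^c$ and $N \ge n/p$, then some bilinear map $f \colon \R^m \times \R^n \to \R^N$ satisfies
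\[
 (1-p-\eta)\,|x|^2|y|^2 \le |f(x,y)|^2 \le (1+p+\eta)\,|x|^2|y|^2
\]
for all $x$ and $y$.
\end{theo}

\begin{proof}
Fix $\delta>0$ with $10\delta \le \eta$ and $q:=p+\delta<1$. By Proposition~\ref{attain}, the number $\theta=\sqrt{2+\delta}$ is attainable. Let $Y$ be the $L$-th flattening of a $\theta$-family of polynomial size. For unit $x$, put $H(x)=Y(x)^2-1$. Then
\[
 \tau(H(x))=0, \qquad \tau(H(x)^2) \le 3/L, \qquad \pm H(x) \le 1+\delta .
\]
Let $\omega=1+2\delta$. By Lemma~\ref{resolvent}, we can fix $L$, depending only on $\delta$, so that
\[
 \tau\bigl((\omega \mp H(x))^{-1}\bigr) \le \frac{1}{1+\delta}
\]
for both signs.

Repeat $Y$ along the diagonal $O(m)$ times, and let $N_0$ be the size of the resulting matrices. Thus $N_0 \le Cm^d$ for constants $C$ and $d \ge 1$. We apply Proposition~\ref{edge}, with $q$ in place of $p$, to $\pm H(x)$ at all points of a $\delta$-net. This gives a subspace $P \subseteq \R^{N_0}$ of dimension $k \ge qN_0$ such that, on the net,
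\[
 \pm H(x)_P \le \omega-(1-q)(1+\delta)+\delta \le p+4\delta .
\]
For unit vectors $x,x'$ we have $\|H(x)-H(x')\| \le 2\theta^2|x-x'| \le 6|x-x'|$. Hence $\|H(x)_P\| \le p+10\delta$ on the whole sphere. Since $\langle v,H(x)v\rangle=|Y(x)v|^2-|v|^2$, the bilinear map
\[
 f_0 \colon \R^m \times P \to \R^{N_0}, \qquad f_0(x,v)=Y(x)v,
\]
satisfies the required inequalities.

It remains to adjust the dimensions. With $t=\lceil n/k\rceil$, the map
\[
 (x,v_1,\dots,v_t) \mapsto \bigl(f_0(x,v_1),\dots,f_0(x,v_t)\bigr)
\]
satisfies the same inequalities. Restrict its second argument to an $n$-dimensional subspace of $P^t$. Its target has dimension $tN_0 \le n/q+N_0$. If $m \le n^{1/2d}$, then $N_0 \le C\sqrt n$, so this dimension is at most $n/p$ for large $n$.
\end{proof}

The exponents $c$ above are small. However, two tensor factors are already enough to improve on the random value.

\begin{theo} \label{root}
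There is an absolute constant $C$ such that $\kappa(m,n)<1.95$ whenever $n \ge Cm^2$.
\end{theo}

\begin{proof}
Fix a small $\varepsilon>0$, and put $\theta=2+\varepsilon$ and $\omega=2+2\varepsilon$. Let $\varphi$ be a Lipschitz function that equals $(\omega^2-s^2)^{-1/2}$ on $[-\theta,\theta]$. Then
\[
 \int \varphi\,d\mu \le \int_{-2}^2 \frac{ds}{2\pi} = \frac2\pi .
\]
Let $X$ be the family of size $(m,C_1m)$ given by Lemma~\ref{gauss}, where $C_1$ is a large integer, and let $Y$ be its second flattening.

By \eqref{average}, the eigenvalues of $Y(x)^2$ are the numbers $(s^2+t^2)/2$, where $s$ and $t$ run independently over the eigenvalues of $X(x)$. The inequality of arithmetic and geometric means gives
\[
 \Bigl(\omega^2-\frac{s^2+t^2}{2}\Bigr)^{-1} \le \varphi(s)\varphi(t) .
\]
Thus, for unit $x$,
\[
 \tau\bigl((\omega-Y(x))^{-1}\bigr)
 \le \omega\,\tau\bigl(\varphi(X(x))\bigr)^2
 \le \omega\,(2/\pi+\varepsilon)^2 =: 1/f .
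\]
As $\varepsilon \to 0$, we have $\omega \to 2$ and $f \to \pi^2/8 \in (1,2)$. Consequently
\[
 2\sqrt{f(\omega-f)} \longrightarrow 2\sqrt{1-(\pi^2/8-1)^2} = 1.9446\ldots
\]
So, for small $\varepsilon$ and large $C_1$, Corollary~\ref{compress} gives a $1.945$-family whose matrices have size at most $4C_1^2m^2$. Lemma~\ref{pad} completes the proof.
\end{proof}

We expect that the constants in Theorems~\ref{square} and~\ref{compose} cannot be lowered.

\begin{conj} \label{sharp}
Fix $c>0$ and suppose that $n^c \le m \le n$. As $n \to \infty$, we have $\kappa(m,n) \ge \sqrt2-o(1)$. Moreover, if $n/N \to p$, then \eqref{approx} forces $\varepsilon \ge p-o(1)$.
\end{conj}

\begin{rem}
Our only evidence, apart from the fixed point in Proposition~\ref{attain}, is an analogy. The $q$-Gaussian variables of \cite{BS91} have norm $2/\sqrt{1-q}$ for $-1<q<1$. As $q \to -1$, their distribution tends to that of a Clifford generator, but their norm tends to $\sqrt2$ and not to $1$.
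\end{rem}

\section{Complex matrices} \label{sec:complex}

In this last section we work over $\C$. The new feature is a lower bound for the fourth moment, which has no counterpart for real families.

\begin{lem} \label{fourth}
Let $X \colon \C^m \to \Mat_{N \times n}(\C)$ be linear, let $x$ be uniformly distributed on the unit sphere, and put $u=X(x)^*X(x) \in \Mat_n(\C)$. Then
\[
 \E\,\tau(u^2) \ge \frac{m}{m+1}\Bigl(1+\frac nN\Bigr)\bigl(\E\,\tau(u)\bigr)^2 .
\]
\end{lem}

\begin{proof}
Write $X(x)=\sum_i x_iA_i$. Since
\[
 \E\,\bar x_ix_j\bar x_sx_t = \frac{\delta_{ij}\delta_{st}+\delta_{it}\delta_{js}}{m(m+1)},
\]
we have
\[
 m(m+1)\,\E\tr u^2 = \tr\Bigl(\sum_i A_i^*A_i\Bigr)^2 + \tr\Bigl(\sum_i A_iA_i^*\Bigr)^2 .
\]
The two sums are Hermitian matrices of sizes $n$ and $N$, and both have trace $mn\,\E\tau(u)$. The result follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{cor} \label{nocomplex}
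If a complex bilinear map $\C^m \times \C^n \to \C^N$ satisfies \eqref{approx} for the Hermitian norms, then
\[
 \varepsilon^2 \ge 1-\frac{m+1}{m}\cdot\frac{N}{N+n} .
\]
In particular, $\varepsilon \ge \sqrt{p/(1+p)}-o(1)$ when $m \to \infty$ and $n/N \to p$.
\end{cor}

\begin{proof}
Let $X(x)=f(x,\cdot)$, put $s=\E\tau(u)$, and let $a=\frac{m}{m+1}(1+\frac nN)$. Since $(u-1)^2 \le \varepsilon^2$, Lemma~\ref{fourth} gives
\[
 \varepsilon^2 \ge as^2-2s+1 \ge 1-1/a. \qedhere
\]
\end{proof}

For a subspace $E \subseteq \Mat_n(\C)$ and $2 \le \alpha<\infty$, define
\[
 R_\alpha(E) = \max\bigl\{ \tau\bigl((Z^*Z)^\alpha\bigr)^{1/(\alpha-1)} : Z \in E,\ \|Z\|_2=1 \bigr\}.
\]
If we view $E$ as a subspace of $\C^n \otimes \C^n$, then the least R\'enyi entanglement of order $\alpha$ of a unit vector in $E$ is $\log n-\log R_\alpha(E)$. For random subspaces of dimension $o(n)$, the limit of $R_\alpha$ is given by the Marchenko--Pastur law. It equals $2$ for $\alpha=2$ and $\sqrt5$ for $\alpha=3$, and it tends to $4$ as $\alpha \to \infty$.

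\begin{theo} \label{renyi}
Fix $2 \le \alpha<\infty$. Every $m$-dimensional subspace $E \subseteq \Mat_n(\C)$ satisfies $R_\alpha(E) \ge 2m/(m+1)$. Conversely, for every $\eta>0$ there is a $c>0$ such that, for all large $n$ and all $m \le n^c$, some $m$-dimensional subspace satisfies $R_\alpha(E) \le 2+\eta$.
\end{theo}

\begin{proof}
Let $u=Z^*Z$ with $\tau(u)=1$. Then $\tau(u^\alpha)^{1/(\alpha-1)}$ is the $L^{\alpha-1}$ norm of $u$ with respect to the state $\tau(u\,\cdot)$, so it is nondecreasing in $\alpha$. The lower bound therefore follows from Lemma~\ref{fourth} with $N=n$.

For the upper bound, let $X$ be a $3$-family of size $(m,O(m))$, as given by Lemma~\ref{gauss}, and let $Y$ be its $L$-th flattening. Consider the complex span of the image of $Y$. Its elements are the matrices $Z=Y(x)+iY(y)$, and $\|Z\|_2^2=|x|^2+|y|^2$, so it has dimension $m$.

Suppose $\|Z\|_2=1$, and put $u=Z^*Z$ and $M=Y(x)^2+Y(y)^2$. Then
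\[
 0 \le u \le Z^*Z+ZZ^* = 2M .
\]
By \eqref{average}, $M$ is the average of $L$ copies of $X(x)^2+X(y)^2$ acting on different tensor factors. This last matrix has normalized trace $1$ and lies between $0$ and $9$. Hence $M \le 9$ and $\tau((M-1)^2) \le 9/L$. By the monotonicity of eigenvalues,
\[
 u \le 18, \qquad
 \tau\bigl((u-2)_+\bigr) \le 2\,\tau\bigl((M-1)_+\bigr) \le 6/\sqrt L .
\]
For $0 \le s \le 18$, we have $s^\alpha \le 2^{\alpha-1}s+K(s-2)_+$, where $K=\alpha\,18^{\alpha-1}$. Therefore
\[
 \tau(u^\alpha) \le 2^{\alpha-1}+6K/\sqrt L .
\]
For a suitable fixed $L$, we thus obtain a subspace of $\Mat_{n_0}(\C)$, with $n_0=O(m^L)$, for which $R_\alpha \le 2+\eta/2$. Padding as in Lemma~\ref{pad} multiplies $R_\alpha$ by at most $(1-n_0/n)^{-1}$. So we may take $c=1/2L$.
\end{proof}

\begin{rem}
The exponent $c$ in Theorem~\ref{renyi} depends on $\alpha$, and the theorem says nothing about the complex operator norm, which corresponds to $\alpha=\infty$. For each fixed finite $\alpha$, the eigenvalues that survive flattening are too rare to affect the answer. For the operator norm they determine it, and this is why the real construction needs random restrictions.
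\end{rem}

\end{document}
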